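\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title[QC spaces are graphs of space forms]{A short proof that closed manifolds with
locally quasi-constant curvature are graphs of space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Funar's theorem that a closed conformally flat manifold with
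locally quasi-constant sectional curvature is a graph of space forms. The genericity and
homological finiteness assumptions of the original statement are not needed. The proof
rests on a closed $1$-form, a linear differential equation along the curvature leaves, and
the divergence theorem. We also obtain a short proof of Funar's second theorem, on connected
sums of sphere bundles over the circle.

\medskip
\noindent AMS Math. Subj. Classification: 53C21, 53C25, 53C12, 57R30.
\end{abstract}

\maketitle

\section{Introduction}
Structure theorems for closed (locally) conformally flat manifolds require some additional
hypothesis. Kuiper \cite{Ku} showed that the round sphere is the only simply connected one.
Do Carmo, Dajczer and Mercuri \cite{DDM} and Pinkall \cite{Pi} showed that closed
conformally flat hypersurfaces of Euclidean space, of dimension at least $4$, are spheres
with handles. The curvature of such a hypersurface singles out at most one direction at each
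point. This intrinsic property was studied locally by Chen and Yano \cite{CY}, Boju and
Popescu \cite{BP}, and Ganchev and Mihova \cite{GM}. Its topological consequences were found by
Funar \cite{F}, whose two main theorems we reprove here. We use his terminology.
Throughout, $(M,g)$ is a smooth closed connected Riemannian manifold of dimension $n\geq 3$.

\begin{definition}
The curvature is {\em quasi-constant} at $p$ with respect to a line $\xi\subset T_pM$ if,
for some $\theta\in(0,\frac\pi2)$, all $2$-planes at angle $\theta$ from $\xi$ have the same
sectional curvature. The point $p$ is {\em isotropic} if all $2$-planes at $p$ have the same
curvature. We write $C$ for the closed set of isotropic points.

The metric is {\em locally $1$-QC} if near each point of $M$ there is a smooth line field with
respect to which the curvature is quasi-constant. It is {\em $1$-QC} if this is required
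only near the points of $M-C$.
\end{definition}

Planes orthogonal to $\xi$ then have a common curvature $H$, and planes containing $\xi$ have a
common curvature $N$ (Lemma \ref{tensor}).

\begin{definition}
By a {\em space form} we mean a compact manifold of constant curvature, possibly with boundary.
A closed manifold is a {\em graph of space forms} if it is assembled from finitely many
space forms with totally umbilical boundary (the {\em vertices}) and interval bundles over
closed manifolds (the {\em tubes}), the tubes being attached to the vertices by isometries of
boundary components.
\end{definition}

Call $g$ {\em exceptional} if it is locally the product of a metric of constant negative
curvature with a line.

\begin{theorem}\label{main}
Suppose that $g$ is locally $1$-QC, and conformally flat if $n=3$. Then $M$ is
diffeomorphic to a graph of space forms.

Moreover, if $g$ is not exceptional, then finitely many disjoint, closed, totally umbilical
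hypersurfaces of constant curvature cut $M$ into pieces, each of which either has constant
curvature for $g$, or is diffeomorphic to $P\times[0,1]$ with $P$ a closed space form.
\end{theorem}

The first assertion is the main theorem of \cite{F}. It is stated there under two further
assumptions: that $H_1(M-C;\mathbb Q)$ has finite rank, and that the metric is {\em generic},
meaning that $H$ is not constant on any connected open subset of $M-C$ whose closure meets $C$.
We use neither.

The second theorem allows $\xi$ to behave arbitrarily near $C$. On $M-C$ set
\[\lambda=H+\frac{\|\grad H\|^2}{4(N-H)^2}.\]

\begin{theorem}\label{positive}
Suppose that $g$ is $1$-QC, and conformally flat if $n=3$. If $\pi_1(M)$ is torsion-free,
$\lambda>0$ on $M-C$, and the sectional curvature is positive at the points of $C$, then $M$
is diffeomorphic to a connected sum of (possibly non-orientable) $S^{n-1}$-bundles over $S^1$.
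The empty sum is $S^n$.
\end{theorem}

In \cite{F} it is also assumed that $\pi_1(M)$ is infinite and that $\xi$ is orientable.

Funar's proof of Theorem \ref{main} immerses the universal cover in a hyperbolic space, and applies
theorems of Reckziegel \cite{Re}, Haefliger \cite{Hae} and Dippolito to the foliation
orthogonal to $\xi$. It then analyzes branched limits of leaves by means of injectivity radius
estimates. His proof of Theorem \ref{positive} also uses Grushko's theorem and Nikolaev's
pinching theorem. None of this is needed below. Our starting point is that the foliation is defined by
a closed $1$-form, and that $1/(N-H)$ satisfies a linear equation with constant coefficients
along the geodesics of the leaves. This gives completeness of the leaves and, with Poincar\'e
recurrence, disposes of genericity. The divergence theorem then bounds the volume of the
compact leaves, which makes their limits easy to control.

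Several ingredients come from earlier work. Lemmas \ref{tensor} and \ref{structure} are
reformulations of known local formulas; see \cite{BP} and \cite[Section 2]{GM}, and \cite{CMM}
for general Codazzi tensors. Completeness of the leaves is a case of \cite{Re}, and deducing
completeness from a differential equation along geodesics is a classical device.
Lemma \ref{limit} is a version for laminations of a theorem of Haefliger \cite{Hae}, and the
idea of bounding volumes of leaves homologically comes from Edwards, Millett and Sullivan \cite{EMS}. The
exceptional case uses Tischler's perturbation \cite{Ti}. The extension of $\xi$ across the
frontier of $C$ and the use of spherical caps are taken from \cite{F}, and the conformal filling
of boundary spheres from \cite{Pi}. We include proofs of all these steps.

Section 2 contains the local computations and their consequences for the leaves.
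Theorem \ref{main} is proved in Section 3. Theorem \ref{positive} is proved in Section 4,
which does not depend on Section 3.

\section{Preliminaries}
In this section $g$ is $1$-QC, and conformally flat if $n=3$.

\subsection{The curvature tensor}
We use the letter $\xi$ also for a local unit vector field spanning the line field. Put
$\eta=g(\xi,\cdot)$ and $\D=\ker\eta$.

\begin{lemma}\label{tensor}
If the curvature is quasi-constant at $p$ with respect to $\xi$, there are numbers $H,N$
such that every plane $\sigma\subset T_pM$ has curvature
\[K(\sigma)=H+(N-H)\cos^2\angle(\sigma,\xi).\]
\end{lemma}
\begin{proof}
The planes at angle $\vartheta$ from $\xi$ are those spanned by
$\cos\vartheta\,\xi+\sin\vartheta\,X$ and $Y$, with $X,Y\in\D$ orthonormal. Such a plane has curvature
\[\cos^2\vartheta\,K(\xi,Y)+\sin^2\vartheta\,K(X,Y)
+2\sin\vartheta\cos\vartheta\,g(R(\xi,Y)Y,X).\]
For $\vartheta=\theta$ this is independent of $X,Y$. Replacing $X$ by $-X$ shows that
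$g(R(\xi,Y)Y,X)=0$. Exchanging $X$ and $Y$ gives $K(\xi,X)=K(\xi,Y)$, so the quadratic form
$Y\mapsto g(R(\xi,Y)Y,\xi)$ on $\D$ has a single eigenvalue $N$. Then $K(X,Y)$ is a constant $H$.
\end{proof}

Set $b=N-H$ on $M-C$ and $b=0$ on $C$. The function $|b|$ is the difference between the largest
and the smallest sectional curvature at a point. It is therefore continuous on $M$, and
vanishes exactly on $C$. By Lemma \ref{tensor} the Weyl tensor vanishes everywhere, and on
$M-C$ the Schouten operator is
\[S=\tfrac12H\,{\rm Id}+b\,\eta\otimes\xi .\]
So on $M-C$ the line field $\xi$ is the simple eigenspace of $S$, and $\xi$, $H$, $b$ are globally
defined and smooth there. By the Weyl--Schouten theorem (see \cite{La}), $M$ is conformally
flat and $S$ satisfies the Codazzi equation $(\nabla_AS)B=(\nabla_BS)A$. For $n\geq4$ both facts
follow from the vanishing of the Weyl tensor, and for $n=3$ they are equivalent to each other.

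\subsection{The curvature leaves}
On $M-C$ consider the nowhere vanishing $1$-form $\omega=b\,\eta$, defined up to sign.

\begin{lemma}\label{structure}
The form $\omega$ is closed. If locally $\omega=dt$, then $H$ is a function of $t$, and
\[\nabla_X\xi=\alpha X\quad\text{for }X\in\D,\qquad\text{where }\alpha=\tfrac12H'(t).\]
\end{lemma}
\begin{proof}
As $S=\frac12H\,{\rm Id}+\omega\otimes\xi$, the Codazzi equation reads
\[\tfrac12\bigl(A(H)B-B(H)A\bigr)+d\omega(A,B)\,\xi-\omega(A)\nabla_B\xi+\omega(B)\nabla_A\xi=0.\]
Taking $A,B$ to be independent vectors $X,Y\in\D$ gives $X(H)=0$ and $d\omega(X,Y)=0$.
Taking $A=\xi$ and $B=X$ gives $d\omega(\xi,X)=0$ and $b\,\nabla_X\xi=\frac12\xi(H)X$. Finally
$\xi(H)=b\,H'(t)$.
\end{proof}

Thus $\D$ is tangent to a foliation of $M-C$, whose leaves are the {\em curvature leaves}.
They are totally umbilical and, by the Gauss equation, have constant curvature
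$H+\alpha^2=\lambda$. Put
\[u=1/b,\qquad V=u\,\xi,\]
so that $\omega(V)=1$.

\begin{lemma}\label{open}
The union of the compact curvature leaves is open. A two-sided compact curvature leaf $L$ has a
neighborhood $L\times[-\varepsilon,\varepsilon]$ whose slices $L\times\{t\}$ are leaves.
\end{lemma}
\begin{proof}
Since $d\omega=0$ and $\omega(V)=1$, the flow of $V$ preserves $\omega$. Near $L$ it is defined
for a uniform time, and so it carries $L$ onto the neighboring leaves. If $L$ is one-sided, argue
in the double cover of $M-C$ on which $\xi$ is oriented.
\end{proof}

\subsection{The equation along geodesics}
The function $t$ is unique up to sign and translation. Hence $c=1+\frac12H''(t)$ is a
well-defined function on $M-C$, constant on each leaf.

\begin{lemma}\label{ode}
Along a unit speed geodesic of a curvature leaf we have
\begin{equation}\label{eq}
\ddot u+\lambda u+c=0.
\end{equation}
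In particular, the curvature leaves are complete.
\end{lemma}
\begin{proof}
In this proof gradients and Hessians are taken within the leaves. Choose local coordinates
$(x,t)$ with $\omega=dt$ and $V=\partial_t$, and let $X$ be a constant combination of the fields
$\partial_{x_i}$. Then $X\in\D$ and $\nabla_VX=\nabla_XV=X(u)\xi+\alpha uX$. Hence
$g(\nabla_V\xi,X)=-X(u)$, that is, $\nabla_V\xi=-\grad u$. Consequently
\begin{align*}
uN\|X\|^2=g(R(X,V)\xi,X)&=g\bigl(-\nabla_X\grad u-\nabla_V(\alpha X),X\bigr)\\
&=-\Hess u(X,X)-\bigl(\tfrac12H''+\alpha^2u\bigr)\|X\|^2 .
\end{align*}
As $uN=uH+1$, this gives $\Hess u=-(\lambda u+c)g$, which is \eqref{eq}.

Let $\gamma$ be a unit speed geodesic of a leaf, defined on $[0,\ell)$ with $\ell<\infty$. It
converges in $M$ to a point $q$. By \eqref{eq}, $u$ is bounded along $\gamma$, so $|b(q)|>0$ and
$q\notin C$. Near $q$ the function $t$ is constant along $\gamma$. Therefore $\gamma$ converges
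to $q$ within its leaf, and can be extended.
\end{proof}

\begin{lemma}\label{constant}
If $H$ is a non-positive constant on a component $E$ of $M-C$, then $g$ is exceptional.
\end{lemma}
\begin{proof}
On $E$ we have $\alpha=0$, and \eqref{eq} becomes $\ddot u+Hu+1=0$. By Lemma \ref{ode} the geodesic
flow of the leaves is a complete flow on the unit sphere bundle of $\D|_E$. It preserves the
measure given locally by the product of $|dt|$ with the Liouville measure of the leaves. The
total mass of this measure is $\vol(S^{n-2})\int_E|b|\,d\vol$, which is finite. By Poincar\'e's
recurrence theorem, almost every geodesic is recurrent in both time directions. Along such
a geodesic $|u|$ does not tend to infinity in either direction.

If $H=0$, every solution is a polynomial of degree two, which is a contradiction. So $H=-k^2<0$,
the solutions are $k^{-2}+A e^{ks}+Be^{-ks}$, and recurrence forces $A=B=0$. By continuity
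$b=k^2$ on all of $E$. Hence $\overline E$ misses $C$, and $E=M$. Now $\nabla_X\xi=0$ for $X\in\D$,
and $\nabla_V\xi=-\grad u=0$. Thus $\xi$ is parallel, and $g$ is locally the product of a leaf, of
curvature $-k^2$, with a line.
\end{proof}

\section{The topology of locally $1$-QC manifolds}
We now assume the hypotheses of Theorem \ref{main}, and put $F=\overline{M-C}$.

\subsection{The lamination of $F$}
Cover $M$ by finitely many open sets $U_i$ carrying smooth line fields $\xi_i$ with respect to which
the curvature is quasi-constant. On $C$ let $H$ be the common value of the sectional curvatures.
On $U_i$ the function $H$ is then the curvature of the planes orthogonal to $\xi_i$, so $H$ is smooth on $M$.

The line fields $\xi_i$ agree on $M-C$, and hence on $F$. If $(\chi_i)$ is a partition of unity
subordinate to $(U_i)$, the symmetric operator $\sum\chi_i\,\eta_i\otimes\xi_i$ is a projection of
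rank one along $F$. Near $F$ its largest eigenvalue is therefore simple. The corresponding eigenspace extends
$\xi$ to a smooth line field on a compact neighborhood $\Omega$ of $F$ with smooth boundary.
We still write $\D=\xi^\perp$, although $\D$ need not be integrable outside $F$.

\begin{lemma}\label{charts}
Every point of $F$ lies in a smooth chart $B\times J$ of $M$, with $B\subset\R^{n-1}$ an open ball and $J$
an open interval, in which $F=B\times Z$ for some closed subset $Z\subset J$. The plaques
$B\times\{y\}$, $y\in Z$, are tangent to $\D$, totally umbilical, and of constant curvature.
\end{lemma}
\begin{proof}
Take coordinates $(x,y)\in\R^{n-1}\times\R$ centered at the point, with $\partial_y$ transverse
to $\D$. For small $x,y$, the segment from $0$ to $x$ has a unique lift which is tangent to
$\D$ and starts at $(0,y)$. Its endpoint $(x,Y(x,y))$ depends smoothly on $(x,y)$, and $Y(0,y)=y$.
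So $(x,y)\mapsto(x,Y(x,y))$ defines a new chart $B\times J$, in which the radii of all the
discs $B\times\{y\}$ are tangent to $\D$.

By uniqueness for ordinary differential equations, a complete hypersurface tangent to $\D$
contains every such radius that it meets. Hence a curvature leaf which meets a disc contains its center,
and then the whole disc. Thus $M-C$ has the form $B\times Z_0$ in this chart, and $F=B\times Z$ with
$Z$ the closure of $Z_0$ in $J$. The stated properties of $B\times\{y\}$ hold for $y\in Z_0$ and are
closed conditions on $y$.
\end{proof}

The same uniqueness shows that two hypersurfaces tangent to $\D$ coincide near any common point.
So the plaques fit together into disjoint connected hypersurfaces which fill $F$. We call these
the {\em leaves} of $F$; they include the curvature leaves. They are complete, because $F$ is
compact.

\subsection{Compactness of the leaves}

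\begin{lemma}\label{volume}
The compact leaves of $F$ have uniformly bounded intrinsic diameter.
\end{lemma}
\begin{proof}
We first bound their volume. Let $\widehat\Omega\to\Omega$ be the double cover formed by the unit
vectors in the line field, and $\widehat\xi$ its tautological unit vector field. The components
of the preimages of the compact leaves form a family of disjoint closed hypersurfaces with unit normal
$\widehat\xi$.

Suppose that removing $L_1,\dots,L_k$ from this family does not disconnect any component of
$\widehat\Omega$. Then for each $i$ some loop crosses $L_i$ once and misses the other $L_j$, so
$k\leq\dim H^1(\widehat\Omega;\R)<\infty$. Fix a maximal such collection. Any other member $L$
of the family separates a component of $\widehat\Omega-\bigcup L_i$ in two. The divergence theorem
on one of the two sides gives
\[\vol(L)\leq\int_{\widehat\Omega}|\dive\widehat\xi\,|\,d\vol+\vol(\partial\widehat\Omega)
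+2\sum_{i=1}^k\vol(L_i).\]
The right-hand side does not depend on $L$.

Now cover $F$ by finitely many charts as in Lemma \ref{charts}, each relatively compact in a larger one.
Their plaques have volume bounded below and diameter bounded above. A compact leaf is therefore
a connected union of a bounded number of plaques, and its diameter is bounded.
\end{proof}

\begin{lemma}\label{limit}
Let $p_i\to p$, where $p_i$ lies on a compact leaf $L_i$ of $F$. Then the leaf $L$ through $p$ is
compact, and every neighborhood of $L$ contains $L_i$ for large $i$.
\end{lemma}
\begin{proof}
The geodesics of the leaves solve the equation
$\nabla_{\dot\gamma}\dot\gamma=-g(\dot\gamma,\nabla_{\dot\gamma}\xi)\,\xi$, which is smooth on $\Omega$.
Hence the exponential maps of the leaves define a continuous map $e:\D|_F\to M$. Let $d$ be the
bound of Lemma \ref{volume}, and let $\Delta_q$ be the closed ball of radius $d$ in $\D_q$. Then
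$L_i=e(\Delta_{p_i})$. Consequently every sequence $q_i\in L_i$ has a subsequence converging to a
point of $e(\Delta_p)\subset L$. This proves the second assertion.

Given $v\in\D_p$, choose $v_i\in\D_{p_i}$ converging to $v$, and take $q_i=e(v_i)$. We obtain
$e(v)\in e(\Delta_p)$. So $L=e(\Delta_p)$ is compact in its intrinsic topology.
\end{proof}

\begin{proposition}\label{compact}
If $g$ is not exceptional, all leaves of $F$ are compact.
\end{proposition}
\begin{proof}
Let $E$ be a component of $M-C$. We claim that $E$ contains a compact leaf. If $H$ is constant on $E$,
then $\lambda=H>0$ by Lemma \ref{constant}, and the leaves of $E$ are compact because they are complete.
Otherwise, by Sard's theorem, $H$ takes on some leaf $L\subset E$ a regular value $a$ of
$H:M\to\R$. Then $L$ is a complete open submanifold of the closed hypersurface $H^{-1}(a)$.
It is thus a component of that hypersurface, and the claim follows.

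The union of the compact leaves of $E$ is open by Lemma \ref{open} and closed in $E$ by
Lemma \ref{limit}, so it is all of $E$. Since $M-C$ is dense in $F$, another application of
Lemma \ref{limit} finishes the proof.
\end{proof}

\subsection{Cutting along leaves}

\begin{proposition}\label{cut}
If all leaves of $F$ are compact, then finitely many of them cut $M$ into pieces, each of which
either has constant curvature, or is diffeomorphic to $P\times[0,1]$ with $P$ a closed space form.
\end{proposition}
\begin{proof}
Let $L$ be a leaf. Short integral curves of $\xi$ issuing from $L$ form a tubular neighborhood of $L$.
The complement of $L$ in this neighborhood has one or two components, the {\em sides} of $L$. Each
is a product $P\times(0,\varepsilon)$, where $P$ is $L$ or a connected double cover of $L$.

A leaf $L'$ contained in a side is the graph of a function on $P$. Indeed, $L'$ is compact and
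transverse to the intervals, so it is a finite connected covering of $P$. This covering has a
continuous section, given by the lowest point of $L'$ on each interval, and so it has one sheet.

Suppose that the points of $F$ lying in a given side accumulate on $L$. By Lemma \ref{limit} that side
contains a leaf. Choose one such leaf, and call the open region between it and $L$ a {\em slab}.
Let $T_L$ be the union of $L$ and of the (at most two) slabs so obtained. By construction $T_L$
contains a neighborhood of $L$ in $F$. Finitely many of the sets $T_L$ therefore cover $F$. Let $\Sigma$
be the union of the corresponding leaves $L$ and of the leaves which bound their slabs.

Let $U$ be a component of $M-\Sigma$. If $U$ misses $F$, then $U\subset C$, and $U$ has constant
curvature by Schur's theorem. Otherwise $U$ meets one of the slabs, and it lies in this slab because
the frontier of the slab is in $\Sigma$. The leaves of $\Sigma$ which meet the slab are contained in it,
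so they are disjoint graphs over $P$. Thus $U$ is the region between two graphs, one of which may be the
zero section. The corresponding piece is diffeomorphic to $P\times[0,1]$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
The second assertion follows from Propositions \ref{compact} and \ref{cut}.

If $g$ is exceptional, we replace it by an exceptional metric with compact leaves. On the double cover
$\widehat M$ formed by the unit vectors in the line field, $\eta$ is a closed form which changes sign
under the deck involution. The $(-1)$-eigenspace of this involution in $H^1(\widehat M;\R)$ is defined
over $\mathbb Q$. So $\eta$ can be uniformly approximated by a closed form $\eta'$ which has rational
periods and also changes sign. A multiple of $\eta'$ is the differential of a submersion
$\widehat M\to\R/\Z$, and hence the leaves of $\ker\eta'$ are compact. The metric
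\[g'=g-\eta^2+\eta'^2\]
descends to $M$. Locally $g=h+\eta^2$, where $h$ is a metric of constant negative curvature in
variables $x$, and $\eta'=dt'$. As $\eta'(\xi)>0$, the functions $(x,t')$ are coordinates, in which
$g'=h+dt'^2$. So $g'$ is exceptional, in particular locally $1$-QC and conformally flat, and its
curvature leaves are compact.

In all cases, then, $M$ has a decomposition along a hypersurface $\Sigma$ as in Proposition \ref{cut}.
The pieces of constant curvature have totally umbilical boundary. A piece $P\times[0,1]$ also carries a
metric of constant curvature with totally umbilical boundary. Namely, scale the metric $g_P$ to have
curvature $1$, $0$ or $-1$, and take $ds^2+f(s)^2g_P$ with $f=\cos$, $1$ or $\cosh$ respectively.
Take all the pieces as vertices. We recover $M$, up to diffeomorphism, by gluing in a closed tubular
neighborhood of each component of $\Sigma$. These neighborhoods are interval bundles over closed space
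forms, and they are the tubes. The metrics which the vertices induce on the boundary of a tube extend
over the tube, and this makes the gluing maps isometries. \qed

\begin{remark}
The exceptional case needs separate treatment even under the hypotheses of \cite{F}. Let $P$ be a
closed hyperbolic manifold carrying a closed $1$-form $\beta$ with an irrational period. The metric
$g_P+(d\tau+\beta)^2$ on $P\times\R/\Z$ is exceptional, and it is generic because $C$ is empty.
None of its leaves is compact.
\end{remark}

\section{Proof of Theorem \ref{positive}}

\subsection{Outline}
We assume the hypotheses of Theorem \ref{positive}. We cut $M$ along finitely many curvature leaves
into cylinders and positively curved pieces. By Myers' theorem these pieces are simply connected,
and we then recognize them as spheres with holes.

For the last step we use Kuiper's theorem \cite{Ku}: a simply connected conformally flat manifold of dimension
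$n\geq3$ admits a conformal immersion into the round sphere $S^n$, and this immersion is a
diffeomorphism if the manifold is closed. We also use the classical facts that total umbilicity is
conformally invariant, and that a connected totally umbilical hypersurface of $S^n$ lies in a round
hypersphere.

\subsection{Spherical leaves and caps}

\begin{lemma}\label{sphere}
Every curvature leaf $L$ is two-sided and isometric to a round sphere. A neighborhood of $L$ embeds
conformally in $S^n$, with $L$ going onto a round hypersphere.
\end{lemma}
\begin{proof}
As $L$ is complete and has constant curvature $\lambda>0$, it is compact with finite fundamental group.
A component $\widetilde L$ of its preimage in the universal cover $\widetilde M$ is therefore compact.
Its stabilizer in $\pi_1(M)$ is finite, hence trivial, so $\widetilde L$ projects diffeomorphically onto $L$.
The conformal immersion $\widetilde M\to S^n$ restricts to a local diffeomorphism from $\widetilde L$ to a
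round hypersphere. This is a covering map, and hence a diffeomorphism since $n-1\geq2$. An immersion which is
injective on a compact set is injective near it, and the lemma follows.
\end{proof}

\begin{lemma}\label{myers}
Let $W$ be a piece obtained by cutting $M$ along finitely many curvature leaves. If $W$ has positive
sectional curvature, boundary included, then $\pi_1(W)$ is finite.
\end{lemma}
\begin{proof}
Near a boundary component $L$ write the metric as $ds^2+g_s$, with $s\leq0$ and $L=\{s=0\}$. Orient
$\xi$ outwards, so that $\partial_sg_s=2\alpha g_0$ at $s=0$. On $L$ the functions $\alpha$ and $H>0$
are constant. Put $k=\sqrt H$, and choose $s_0\in(0,\pi/k)$ with $k\cot(ks_0)=\alpha$. Then $g_0$ is
round of curvature $H+\alpha^2=k^2/\sin^2(ks_0)$. Hence
\[ds^2+\frac{\sin^2(k(s+s_0))}{\sin^2(ks_0)}\,g_0,\qquad 0\leq s\leq\frac\pi k-s_0,\]
is the metric of a geodesic ball in the sphere of curvature $H$. It agrees with the metric of $W$ to
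first order at $s=0$. Attaching these caps gives a closed manifold with fundamental group $\pi_1(W)$.
Its metric is $\mathcal C^1$ and piecewise smooth, with Ricci curvature bounded below by a positive constant.

Near each joint, mollify $g_s$ in the variable $s$. The metric and its first derivatives converge
uniformly, while the second derivatives, which are bounded, are replaced by their averages. The Ricci
tensor is an affine function of the second derivatives, with coefficients depending continuously on the
$1$-jet. So the new Ricci tensor differs from an average of the old one by a uniformly small
term, and remains positive. Away from $s=0$ the convergence is smooth, so a fixed cutoff function patches
the new metric to the old one without losing positivity. Myers' theorem now applies.
\end{proof}

\subsection{End of the proof of Theorem \ref{positive}}
The set $Q$ of points at which some sectional curvature is non-positive is compact and disjoint from $C$.
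By Lemmas \ref{open} and \ref{sphere}, it is covered by the interiors of finitely many products
$S^{n-1}\times[-\varepsilon,\varepsilon]$ whose slices are leaves. Cut $M$ along the boundaries of these
products. Each resulting piece $W$ either lies in one of the products, and is then diffeomorphic to
$S^{n-1}\times[0,1]$, or is disjoint from $Q$. In both cases $\pi_1(W)$ is finite, by Lemma \ref{myers} in
the second case. Since the pieces are glued along simply connected hypersurfaces, $\pi_1(W)$ injects into
$\pi_1(M)$ by van Kampen's theorem. Hence $W$ is simply connected.

Using the conformal embeddings of Lemma \ref{sphere}, attach a round ball of $S^n$ to each boundary
component of $W$. The result is a closed simply connected conformally flat manifold. By Kuiper's theorem,
$W$ is therefore conformally diffeomorphic to $S^n$ with finitely many disjoint round balls removed.

The maps which reassemble $M$ from these pieces are conformal diffeomorphisms between round
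$(n-1)$-spheres. They are thus M\"obius transformations, and so are isotopic to orthogonal ones.
Consequently each gluing is a standard connected sum operation, performed either between two
components or within one. The gluings along a maximal tree of the dual graph produce $S^n$. Each remaining
gluing adds one summand, which is $S^1\times S^{n-1}$ or the non-orientable $S^{n-1}$-bundle over $S^1$. \qed

\end{document}
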